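# Spanning planar subsurfaces and rigidity with few locations in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevo and Tarabykin found spanning planar Laman graphs in all triangulations of surfaces of nonnegative Euler characteristic. We prove that on every closed surface of Euler genus $g\ge2$, edge-width $Cg\log g$ forces a spanning sphere with $g$ holes, and hence a spanning planar Laman graph. The previous bound was superexponential and covered only orientable surfaces. We show that a polynomial edge-width hypothesis is necessary, and determine the surfaces on which spanning planar subsurfaces always exist. Finally, we prove that the number of locations needed to realize all triangulations of a surface rigidly in the plane is $\Theta(g^{1/4}/\sqrt{\log g})$. This settles both problems posed by Nevo and Tarabykin.

## 1. Introduction

Throughout, $M$ is a closed connected surface of Euler genus $g=2-\chi(M)$. Triangulations are simplicial unless stated otherwise, and all implied constants are absolute. The *edge-width* $\operatorname{ew}(T)$ of a triangulation $T$ is the length of a shortest noncontractible cycle. For triangulations it equals the face-width.

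A *spanning planar subsurface* of $T$ is a subcomplex that contains every vertex and is homeomorphic to a sphere with holes. Its graph is planar and generically rigid in the plane, so it contains a spanning planar Laman graph [NT].

A placement $p:V\to\mathbb R^d$ of a graph is *infinitesimally rigid* if its image affinely spans $\mathbb R^d$ and every assignment of velocities preserving the edge lengths to first order comes from an infinitesimal isometry. Let $c_d(M)$ be the least size of a set $A\subset\mathbb R^d$ such that every triangulation of $M$ has an infinitesimally rigid placement with values in $A$.

### Previous results

* Nevo and Tarabykin [NT] proved that every triangulated projective plane has a spanning disc, every triangulated torus has a spanning cylinder, and every triangulated Klein bottle has a spanning planar rigid subcomplex. The projective case is also due to Nakamoto and Nozawa; see [C+].
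* With a theorem of Király [Ki], this gives $c_2(M)\le26$ for $g\le2$. Kaszanitzky [Ka] extended that bound to the double torus. The best general bound was Király's $c_2(M)=O(\sqrt g)$.
* Clinch et al. [C+] found a spanning sphere with $2h$ holes in every triangulation of the orientable surface with $h$ handles whose face-width is at least a bound of order $h2^h(2h-1)!!$. They also showed that the number of holes cannot be reduced. The related planarizing-cycle theorems of Thomassen [Th] and Yu [Yu] need width exponential in the genus.

Nevo and Tarabykin asked whether $c_2(M)$ is bounded (their Problem 1.1) and whether every triangulated surface has a spanning planar Laman graph (their Problem 1.2). Clinch et al. conjectured that a spanning sphere with $g$ holes always exists. Adiprasito and Nevo [AN] asked whether $c_3(M)$ is bounded.

### New results

**Theorem A.** *There is a constant $C$ with the following property. Let $M$ be orientable or not, with $g\ge2$. Every triangulation $T$ of $M$ with $\operatorname{ew}(T)\ge Cg\log g$ has a spanning subcomplex homeomorphic to a sphere with $g$ holes. In particular, $T$ has a spanning planar Laman subgraph.*

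**Theorem B.**

1. *Every triangulation of $M$ has a spanning planar subsurface if and only if $M$ is the sphere, the projective plane or the torus.*
2. *Every surface with $g\ge33$ has a triangulation with no spanning planar subgraph of minimum degree at least $2$, and hence with no spanning planar Laman subgraph.*

**Theorem C.** *There is $\varepsilon>0$ such that every orientable surface of sufficiently large Euler genus $g$ has a triangulation of edge-width at least $g^{\varepsilon}$ with no spanning planar subgraph of minimum degree at least $2$.*

**Theorem D.** *For all surfaces with $g\ge2$,*
$$c_2(M)=\Theta\!\left(\frac{g^{1/4}}{\sqrt{\log g}}\right)\qquad\text{and}\qquad c_3(M)=\Omega(\sqrt g).$$
*The upper bound on $c_2$ is attained by every sufficiently large point set, of the stated order, with no three points collinear.*

Theorems A and C show that the edge-width needed to extend the Nevo–Tarabykin theorem to all surfaces is polynomial in the genus. Theorems B and D answer the three questions above negatively and disprove the conjecture of [C+]. We do not determine the optimal exponent for the edge-width, nor the least genus in which spanning planar Laman graphs can fail to exist.

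## 2. Proof of Theorem A

We first find a spanning tree relative to which closed walks can be greatly shortened. We then construct planarizing curves that avoid the tree, and realize them by disjoint cycles of $T$.

### 2.1. The spanning tree

The following lemma uses the exponentially shifted distances of Miller, Peng and Xu [MPX]. We need a bound that holds for all closed walks simultaneously and does not depend on the number of vertices.

**Lemma 1.** *There is a constant $R_0$ such that the following holds. Let $g\ge1$, let $R\ge\max(g,R_0)$ be an integer, and put $k=\lceil33\log_2R\rceil$. If $\operatorname{ew}(T)\ge4R+2$, then $T$ has a spanning tree $F$ such that every noncontractible closed walk of length $\ell$ is freely homotopic to a closed walk with at most $20k\ell/R$ steps outside $F$.*

*Proof.* Let $d$ denote graph distance. Every closed walk inside a ball of radius $2R$ is contractible, because the fundamental cycles of a breadth-first tree of the ball have length at most $4R+1$.

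**Step 1: test paths.** Take a breadth-first spanning tree of $T$ and a spanning tree of the dual graph that does not cross it. Exactly $g$ edges are left over. Each forms a loop with the two tree paths from its ends to the root, and the complement of these loops is an open disc. Let $K$ be their vertex set. Then $K$ is covered by $2g$ shortest paths, and every closed walk avoiding $K$ is contractible.

For each pair $u,v$ with $d(u,v)\le R$, including $u=v$, fix a shortest path $P_{uv}$. Let $X\supseteq K$ be the set of vertices on the paths $P_{uv}$ with $u,v\in K$. Let $\mathcal P$ be the set of paths $P_{xy}$ with $x,y\in X$.

A ball of radius $O(R)$ contains $O(gR)=O(R^2)$ vertices of $K$. Consequently it contains $O(R^5)$ vertices of $X$ and meets $O(R^{10})$ members of $\mathcal P$.

**Step 2: random shifts.** Put $\delta=R/k$; we may assume $\delta\ge1$. For $z\in K$ choose independent random variables $s_z\ge0$ with
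$$\Pr(s_z>t)=2^{-t/(3\delta)}\qquad(t\ge0).$$
For every real $a$ we have
$$\Pr(a-3\delta<s_z\le a)\le\Pr(s_z>a).\tag{1}$$
The event $A_z=\{s_z>R\}$ has probability $2^{-k/3}\le R^{-11}$.

For $P\in\mathcal P$, let $K_P$ be the set of vertices of $K$ within distance $R$ of $P$. Define the $1$-Lipschitz function
$$\varphi_P(v)=\max_{z\in K_P}\bigl(s_z-d(v,z)\bigr).$$
Say that $z$ *wins on $P$* if it attains this maximum at some vertex of $P$. Let $B_P$ be the event that $s_z\le R$ for all $z\in K_P$ and at least $5k$ vertices win on $P$. We claim that
$$\Pr(B_P)\le2^{-k}.\tag{2}$$

Choose vertices $x_0,\dots,x_k$ along $P$, with repetitions allowed and with $x_0$ an end of $P$. Do this so that consecutive ones are at distance at most $2\delta$ and every vertex of $P$ is within $\delta$ of one of them. Put $\tau_j=\lceil\varphi_P(x_j)/\delta\rceil$. Since $x_0\in X$ is within $R$ of $K$, on $B_P$ we have $|\tau_0|\le k$. Also $|\tau_{j+1}-\tau_j|\le2$. So there are at most $(2k+1)5^k$ possible sequences $\tau$.

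Fix one such sequence, and put $a_z=\min_j(\delta\tau_j+d(x_j,z))$. If this sequence occurs, then $s_z\le a_z$ for every $z\in K_P$. If moreover $z$ wins at $v$ and $d(v,x_j)\le\delta$, then
$$s_z-d(x_j,z)\ge\varphi_P(v)-\delta\ge\varphi_P(x_j)-2\delta>\delta\tau_j-3\delta.$$
Thus every winner satisfies $a_z-3\delta<s_z\le a_z$.

Let $Y_z$ equal $0$ if $s_z>a_z$, equal $2$ if $a_z-3\delta<s_z\le a_z$, and equal $1$ otherwise. These variables are independent, and $\mathbb E Y_z\le1$ by (1). If $B_P$ occurs with the fixed sequence $\tau$, then $\prod_{z\in K_P}Y_z\ge2^{5k}$. Markov's inequality and a union bound give
$$\Pr(B_P)\le(2k+1)5^k2^{-5k}\le(15/32)^k,$$
which proves (2).

Each event $A_z$ or $B_P$ has probability at most $R^{-11}$ and shares variables with $O(R^{10})$ others. For large $R_0$, the Lovász Local Lemma shows that with positive probability none occurs. Fix such shifts, no two of which differ by an integer.

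**Step 3: clusters.** For each vertex $v$, let $z(v)$ be the unique $z\in K$ maximizing $s_z-d(v,z)$. By the triangle inequality, $z(u)=z(v)$ for every $u$ on a shortest path from $v$ to $z(v)$. If $v\in K$, the maximum is nonnegative, so $d(v,z(v))\le R$.

Let $U_z$ be the set of vertices on the paths $P_{vz}$ with $v\in K$ and $z(v)=z$. Call the nonempty sets $U_z$ *clusters*. They are disjoint and connected, and $U_z$ lies within distance $R$ of $z$. Their union $U$ satisfies $K\subseteq U\subseteq X$. If $U_z$ meets $P\in\mathcal P$, then $z\in K_P$ and $z$ wins on $P$. Hence each $P\in\mathcal P$ meets at most $5k$ clusters.

Partition $V(T)$ into the clusters and the components of $T-U$. Every closed walk inside one part is contractible. Let $F$ be a spanning tree of $T$ containing a spanning tree of each part.

**Step 4: shortening a walk.** A noncontractible closed walk has length $\ell\ge R$. Cut it into $m\le2\ell/R$ segments of length at most $R$.

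In each segment meeting $U$, let $x$ and $y$ be its first and last vertices in $U$, and replace the portion between them by $P_{xy}$. Then follow $P_{xy}$. Whenever it reaches a cluster $U_z$, move inside $U_z$ to the last vertex of $P_{xy}$ in $U_z$, and continue from there. Each replacement takes place in a ball of radius $2R$, so it preserves the homotopy class.

The resulting closed walk makes at most $5km$ visits to clusters. Each step between different parts begins or ends such a visit, so there are at most $10km\le20k\ell/R$ of these steps. Finally, replace each maximal subwalk inside a part by the corresponding path of $F$. ∎

### 2.2. Planarizing curves

Call a subsurface $\Sigma\subset M$ *good* if it is a sphere with $g$ holes and each component of $\overline{M\setminus\Sigma}$ is an annulus or a Möbius band.

**Lemma 2.** *For every spanning tree $F$ of $T$ there is a good subsurface whose boundary avoids $F$ and crosses every other edge at most $4g$ times.*

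*Proof.* The dual edges that do not cross $F$ form a connected graph, consisting of a tree and $g$ further edges. Add these edges one at a time, and take thin regular neighbourhoods
$$N_0\subset N_1\subset\dots\subset N_g,$$
each in the interior of the next. Both $N_0$ and $\overline{M\setminus N_g}$ are discs. Each $\partial N_i$ avoids $F$ and crosses every edge at most twice.

The closure of $N_i\setminus N_{i-1}$ consists of collar annuli and one further component $Y$, which contains the new band. There are three cases.

* $Y$ is a pair of pants with one boundary circle on $N_{i-1}$. Select no curve.
* $Y$ is a pair of pants with two boundary circles on $N_{i-1}$. Select one of those two circles.
* $Y$ is a Möbius band with a hole, with one boundary circle on $N_{i-1}$. Select the one-sided curve in $Y$ that runs once along the new band and returns parallel to $\partial N_{i-1}$. Cutting $Y$ along it gives a pair of pants.

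By induction, cutting $N_i$ along the curves selected so far gives a connected planar surface. Indeed, each step attaches planar pieces, each along a single boundary circle. The same holds for $M$, which is obtained by attaching a final disc.

The at most $g$ selected curves are disjoint and avoid $F$, and each crosses every edge at most twice. Let $\Sigma$ be the complement of thin open neighbourhoods of these curves. It is connected and planar, and $\chi(\Sigma)=\chi(M)=2-g$. So it has $g$ holes, and its boundary satisfies the crossing bound. ∎

The next lemma adapts the maximality argument of [C+].

**Lemma 3.** *If some subcomplex of $T$ is a good subsurface, then some spanning subcomplex is.*

*Proof.* Take a good subcomplex $S$ with as many triangles as possible. Suppose a component $A$ of $\overline{M\setminus S}$ has an interior vertex. A *chord* is an interior edge of $A$ with both ends on $\partial A$. Cut $A$ along all chords into regions $A_j$, and let $b_j$ be the number of sides of $A_j$ that come from chords. Then
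$$0=\chi(A)=\sum_j\bigl(\chi(A_j)-b_j/2\bigr).$$
No region is a disc with $b_j=0$, since $A$ is not a disc. No region is a disc with $b_j=1$, since it could be added to $S$. Thus every summand is nonpositive, so every summand is zero and $b_j\le2$.

Take a region with an interior vertex. It has at least three sides, so one of its sides $xy$ lies on $\partial A$. Let $xyz$ be the triangle of the region on this side. If $z\in\partial A$, all three sides of $xyz$ are chords or boundary edges. The region would then be this single triangle, which has no interior vertex. So $z$ is interior to $A$, and $S\cup xyz$ is a larger good subcomplex, a contradiction. ∎

### 2.3. Completing the proof

Let $\operatorname{cr}(T,D)$ be the number of intersections of a closed curve $D$ with the graph of $T$, counted with multiplicity. Let $\operatorname{mincr}(C,D)$ be the least number of intersections between curves freely homotopic to $C$ and $D$. We use the following special case of Schrijver's theorem.

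**Theorem (Schrijver [Sc]).** *Let $C_1,\dots,C_m$ be disjoint noncontractible simple closed curves on $M$. Suppose that*
$$\operatorname{cr}(T,D)>\sum_i\operatorname{mincr}(C_i,D)$$
*for every noncontractible closed curve $D$. Then $T$ has vertex-disjoint cycles freely homotopic to $C_1,\dots,C_m$.*

The full theorem requires the weak inequality for all $D$, and strictness only for "doubly odd" curves. For contractible $D$ these conditions are automatic: the right side is zero, and a curve inside one face is not doubly odd.

*Proof of Theorem A.* Choose an integer $R=O(g\log g)$ with $R\ge R_0$ and $R>80g\lceil33\log_2R\rceil$. Assume $\operatorname{ew}(T)\ge4R+2$. Take $F$ from Lemma 1 and $\Sigma$ from Lemma 2. Each boundary circle $C_i$ of $\Sigma$ is nonseparating or bounds a Möbius band. Since $g\ge2$, it is noncontractible.

Let $D$ be noncontractible with $\operatorname{cr}(T,D)=\ell<\infty$. Sliding each intersection to an end of its edge gives a homotopic closed walk of length at most $\ell$. By Lemmas 1 and 2,
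$$\sum_i\operatorname{mincr}(C_i,D)\le4g\cdot\frac{20k\ell}{R}<\ell.$$
Schrijver's theorem gives disjoint cycles of $T$ homotopic to the $C_i$.

Two termwise homotopic families of disjoint, noncontractible, two-sided simple closed curves have ambient isotopic unions; this is a standard consequence of [Ep]. Hence these cycles bound a good subcomplex. Lemma 3 finishes the proof. ∎

## 3. Proof of Theorem B

Let $T^+$ be obtained from $T$ by inserting a *new* vertex of degree three in every face. The vertices of $T$ are *old*. This subdivision was used in [C+] to bound the number of holes, and is related to the extendibility criterion of [NT].

**Lemma 4.**

1. *Every noncontractible cycle of $T^+$ has at least $\operatorname{ew}(T)$ old vertices.*
2. *If $T^+$ has a spanning planar subgraph of minimum degree at least $2$, then $T$ has a planar subgraph containing an edge of every face.*

*Proof.* For (1), replace each passage through a new vertex by an edge of its face. For (2), keep exactly two edges at each new vertex, contract one of them, and discard parallel edges. These operations preserve planarity. ∎

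We use the theorem of Ringel [Ri] and Jungerman–Ringel [JR]. The minimum number of vertices in a triangulation of $M$ is the least $n\ge4$ with
$$(n-3)(n-4)\ge6g,$$
except that one more vertex is needed for the Klein bottle, the surface with $g=3$, and the double torus.

*Proof of B(2).* Let $T$ be a triangulation with the minimum number $n$ of vertices. It has $2n+2g-4$ faces. A planar subgraph has at most $3n-6$ edges, each in two faces. If it contains an edge of every face, then $g\le2n-4$.

For $33\le g\le35$ we have $n=18$, so $g>2n-4$. For $g\ge36$ we have $n\ge19$, and
$$6g>(n-4)(n-5)\ge6(2n-4).$$
By Lemma 4, $T^+$ is the required triangulation. ∎

*Proof of B(1).* For the sphere, delete one face. The projective plane and the torus are covered by [NT].

Now let $g\ge2$, let $T$ have $n$ vertices, and suppose $T^+$ has a spanning planar subsurface $S$. Every new vertex lies in a triangle of $S$, so every triangle of $T^+$ has an edge in $S$. A component of $\overline{M\setminus S}$ has no interior vertices, and its dual graph has maximum degree at most two. It is therefore a disc, an annulus or a Möbius band.

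Add the discs to $S$. Suppose $a$ annuli and $m$ Möbius bands remain. They are pairwise disjoint, and comparing Euler characteristics gives $2a+m=g$.

Each annulus has two disjoint nonseparating boundary cycles, so it contains at least six old vertices.

Let $A$ be one of the Möbius bands. Its dual graph is a cycle, so each of its triangles has exactly one boundary edge. Suppose $wxy\subset A$, where $w$ subdivides the face $xyz$. Then $z\in A$, since otherwise both $wx$ and $wy$ would be boundary edges. Thus $A$ lies in the union of the faces of $T$ spanned by its old vertices. A nonempty union of faces on at most four vertices is a disc, because $M$ is not a sphere. So $A$ has at least five old vertices. It follows that
$$n\ge6a+5m=3g+2m.\tag{3}$$

For $g\ge4$, a minimum triangulation has $n\le3g-1$, since $(3g-5)(3g-6)\ge6g$. For $g=3$, it has $n=9$, whereas $m\ge1$. Both contradict (3).

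For the Klein bottle, let $T$ be the connected sum of two six-vertex projective planes along a face $xyz$. Then $n=9$, so (3) forces $a=1$ and $m=0$. In each summand, the three vertices other than $x,y,z$ form a one-sided cycle.

The complement in $M$ of either boundary cycle of $S$ is an open annulus. Hence each boundary cycle meets both one-sided cycles, and therefore contains at least two of $x,y,z$. This is impossible, because the two boundary cycles are disjoint. ∎

## 4. Proof of Theorem C

We show that a planar subgraph with an edge in every face gives a short description of the surface, and that there are too many surfaces for all to have one. The idea of comparing such counts comes from the work of Guth, Parlier and Young [GPY] on pants decompositions.

**Step 1: many surfaces.** Let $O$ be the genus-two translation surface made from three unit squares in an L shape, with opposite sides identified. It has one vertex, of cone angle $6\pi$.

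Let $N$ be large. A connected $N$-sheeted cover $M$ of $O$ is orientable with $N+1$ handles, and is tiled by $3N$ squares. Let $\alpha$ and $\beta$ be the unions of the horizontal and vertical midlines of the squares. Each is a union of disjoint simple closed geodesics.

Count solutions of $[a,b]=[c,d]$ in the symmetric group $S_N$ with $a$ and $c$ both $N$-cycles. By Cauchy–Schwarz there are at least
$$\frac{((N-1)!\,N!)^2}{N!}=\frac{(N!)^3}{N^2}.$$
Each defines a connected cover, and at most $N!$ define isomorphic covers.

The triple $(M,\alpha,\beta)$ determines the square tiling, which is dual to $\alpha\cup\beta$. A covering map is determined by its restriction to one square, for which there are at most $24$ choices. So the number of homeomorphism types of triples is at least
$$(N!)^2/(24N^2).\tag{4}$$

By Gauss–Bonnet, the components of $\alpha$ and $\beta$ are noncontractible and form no bigons. No two are isotopic. Otherwise they would bound an annulus without cone points, whereas every region of $M\setminus(\alpha\cup\beta)$ contains a cone point.

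A system of essential, pairwise non-isotopic simple curves in pairwise minimal position, with no three pairwise intersecting, is determined up to ambient isotopy by the isotopy classes of its members [FM, Lemma 2.9]. Hence the separate isotopy classes of $\alpha$ and $\beta$ determine the triple.

Let $k\ge4$ be even. Subdivide each square into a $k\times k$ grid and add parallel diagonals. The resulting triangulation $T_k(M)$ has at most $3Nk^2$ vertices and maximum degree $18$. Its graph contains $\alpha\cup\beta$. Closed geodesics have length at least $1$, so its edge-width is at least $k/2$.

**Assume that for every such cover, $T=T_k(M)$ has a planar subgraph $H$ containing an edge of every face.** We show that $k$ is at least a fixed positive power of $N$. We may take $H$ to be spanning.

**Step 2: a partition.** By Lipton and Tarjan [LT], deleting $O(n/\sqrt r)$ suitable vertices from an $n$-vertex planar graph leaves components with at most $r$ vertices. So, for some $r=O(k^4)$, there is a set $X$ with $|X|\le N/216$ such that every component of $H-X$ has at most $r$ vertices.

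Partition $V(T)$ into these components and the singletons of $X$. Call a face *rainbow* if its vertices lie in three different parts. Every face contains an edge of $H$, so every rainbow face meets $X$. There are therefore at most $N/12$ rainbow faces.

A connected graph of maximum degree at most $\Delta$ can be partitioned into connected sets of size at most $\Delta\ell$, all but one of size at least $\ell$. To see this, repeatedly remove a minimal descendant subtree with at least $\ell$ vertices from a rooted spanning tree.

Apply this to the adjacency graph of our parts, with $\Delta=18r$ and $\ell=12k^2$, and merge parts accordingly. We obtain $q\le N/4+1$ connected *clusters*. The sum of the degrees in each cluster is at most some $s=O(k^{10})$. Merging creates no rainbow faces.

**Step 3: few pairs of clusters are adjacent.** Let $G$ be the simple adjacency graph of the clusters. We claim that
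$$|E(G)|\le3N/2+1.\tag{5}$$

Let $W$ be the space of functions $E(G)\to\mathbb F_2$ that vanish on all edges arising from sides of rainbow faces. Then $\dim W\ge|E(G)|-N/4$. Pull these functions back to $T$, assigning zero to edges inside clusters. The pullbacks are cocycles.

If a pullback is the coboundary of a function on vertices, that function is constant on each cluster. So the map $W\to H^1(M;\mathbb F_2)$ has kernel of dimension at most $q-1$.

Order the vertices of $T$ cluster by cluster. In a non-rainbow face $v_0<v_1<v_2$, one of the edges $v_0v_1$ and $v_1v_2$ lies inside a cluster. On a rainbow face, all pullbacks vanish. Hence the simplicial cup product of any two pullbacks is zero.

By Poincaré duality, the image of $W$ has dimension at most $N+1$. Therefore
$$|E(G)|-N/4-(q-1)\le N+1,$$
which gives (5).

**Step 4: encoding the triple.** Choose a spanning tree in each cluster. Delete from the dual graph of $T$ all edges crossing these trees. The remaining graph has $q$ faces, each an open disc with at most $s$ sides.

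Repeatedly delete vertices of degree one, and then suppress vertices of degree two. This gives a cubic cellular map $Z$ with $3(q+2N)=O(N)$ edges. Each of $\alpha$ and $\beta$ crosses the boundary of each face at most $s$ times. Two distinct faces are adjacent only if their clusters are adjacent in $G$.

By (5), the number of possible labelled graphs $G$ is at most
$$N\sum_{j\le3N/2+1}\binom{N^2}{j}\le N^{3N/2}\,2^{O(N)}.$$
Given $G$, specify $Z$ by listing the number of sides of each oriented face, and the side to which each side is glued. Since $G$ has maximum degree at most $s$, each side has at most $s(s+1)$ possible partners. This gives $k^{O(N)}$ choices.

Given $Z$, cone each face from an interior point. This produces a triangulation, not necessarily simplicial, with $O(N)$ edges. After an isotopy within the faces of $Z$, each arc of $\alpha$ crosses each new edge at most once. Then $\alpha$ crosses every edge at most $s$ times.

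Removing arcs that return to the same side of a triangle only decreases these crossing numbers. It puts $\alpha$ in normal position, where the crossing numbers determine its isotopy class. So there are $(s+1)^{O(N)}=k^{O(N)}$ possible classes for $\alpha$, and likewise for $\beta$.

By Step 1 these data determine the triple. Comparison with (4) gives
$$\frac{(N!)^2}{24N^2}\le N^{3N/2}k^{O(N)}.$$
Hence $k\ge N^{\eta}$ for an absolute constant $\eta>0$.

For large $N$, let $k$ be the largest even integer below $N^\eta$. Then the assumption in Step 1 fails for some cover $M$. By Lemma 4, $T_k(M)^+$ has edge-width at least $k/2$ and no spanning planar subgraph of minimum degree at least $2$. Since $g=2N+2$, Theorem C follows with $\varepsilon=\eta/2$. ∎

## 5. Proof of Theorem D

A triple system is *linear* if any two triples share at most one vertex. A set is *independent* in a hypergraph if it contains no hyperedge. We use two known results.

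* **Duke–Lefmann–Rödl [DLR].** A linear triple system on $m$ vertices with average degree at most $\Delta$, where $\Delta\ge2$, has an independent set of size $\Omega(m\sqrt{(\log\Delta)/\Delta})$. This follows from the maximum-degree version by discarding the vertices of degree above $2\Delta$.
* **Phelps–Rödl [PR].** For every large $n$ there is a linear triple system on $n$ vertices whose independent sets all have size $O(\sqrt{n\log n})$.

### 5.1. Lower bounds

Lutz and Møller [LM] embedded triple systems in surfaces to force monochromatic faces. We combine this idea with face subdivision.

We may assume $g$ is large. Put $n=\lfloor\sqrt g\rfloor$, and take a Phelps–Rödl system on the vertices of $K_n$. Orient each triple cyclically. Choose a rotation system such that, for each oriented triple $(a,b,c)$ and its cyclic shifts, $ba$ is immediately followed by $bc$ at $b$. This is possible because the prescribed pairs of edges at each vertex are disjoint. We obtain an orientable cellular embedding of $K_n$, of Euler genus less than $n^2/2<g$, in which every triple is a face.

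In each other face, with boundary walk $v_1\dots v_\ell$, insert new vertices $u_1,\dots,u_\ell,z$ and the triangles
$$v_iv_{i+1}u_i,\qquad u_iu_{i+1}v_{i+1},\qquad zu_iu_{i+1}\qquad(i\bmod\ell).$$
The result is a simplicial triangulation. Taking a connected sum at one of the new faces with a suitable triangulated surface gives a triangulation $T$ of $M$.

In an infinitesimally rigid placement in $\mathbb R^d$, the edge directions at each vertex span $\mathbb R^d$. Apply this to the degree-three vertices of $T^+$.

For $d=2$, no face of $T$ has all three vertices at one location. Each location therefore receives an independent set of the triple system, so
$$c_2(M)=\Omega\bigl(\sqrt{n/\log n}\bigr)=\Omega\bigl(g^{1/4}/\sqrt{\log g}\bigr).$$
For $d=3$, the vertices of each face of $T$ have distinct locations. Since $T\supset K_n$, we get $c_3(M)\ge n$.

### 5.2. Reducing rigidity to colouring

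**Lemma 5.** *For every triangulation $T$ there are a $9$-colourable graph $J$ and a hypergraph $\mathcal H$ on $V(T)$ with the following properties.*

1. *Hyperedges have size $3$ or $4$, and every pair of vertices lies in at most two hyperedges of size $3$.*
2. *Every set of $m$ vertices contains at most $\min(m^2,2m+2g)$ hyperedges.*
3. *Let $A\subset\mathbb R^2$ have no three collinear points. If $p:V(T)\to A$ properly colours $J$ and is nonconstant on every hyperedge, then $p$ is infinitesimally rigid.*

*Proof.* We grow a vertex set $U$, starting from one face, whose three edges we put in $J$. Every vertex of $U$ will always have at least two neighbours in $U$.

Suppose $U\ne V(T)$, and choose $b\in U$ with a neighbour outside $U$. The link of $b$ contains a path
$$a,x_1,\dots,x_r,c$$
with $r\ge1$, distinct $a,c\in U$, and all $x_i\notin U$. Follow the link of $c$ from $b$ through $x_r$ until it first returns to $U$. This gives a path
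$$b,y_1,\dots,y_s,d$$
with $y_1=x_r$, all $y_i\notin U$, and $d\in U\setminus\{b\}$. Possibly $d=a$.

Let $W$ be the set of all $x_i$ and $y_i$. Add the hyperedge $\{a,b,c,d\}$ to $\mathcal H$. Add to $J$ the edges $x_ix_{i+1}$ and $y_iy_{i+1}$, and all pairs between $W$ and $\{a,b,c,d\}$. Replace $U$ by $U\cup W$ and repeat.

Each vertex of $W$ has at most eight $J$-neighbours in $U\cup W$. Colouring greedily in order of arrival shows that $J$ is $9$-colourable.

Say that the step above *uses* the three distinct edges $ab,bc,cd$. They lie in the faces
$$abx_1,\qquad bcx_r,\qquad cdy_s,\tag{6}$$
whose vertex sets become contained in $U$ at this very step. Each edge of $T$ lies in two faces, so it is used at most twice. A hyperedge of size three uses all three of its pairs, which proves (1).

By Euler's formula, $m$ vertices span at most $\min(m^2/2,3m+3g)$ edges of $T$. They contain at most two thirds as many hyperedges, which proves (2).

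For (3), take an infinitesimal motion. Subtract a trivial motion so that it vanishes on the initial, nondegenerate triangle. If a face has three distinct locations and two of its vertices have velocity zero, then so does the third.

Suppose the motion vanishes on $U$ before some step. Since $p$ is nonconstant on $\{a,b,c,d\}$, one of $ab,bc,cd$ has its ends at different locations. By the definition of $J$, the corresponding face in (6) is nondegenerate. So one of $x_1,x_r,y_s$ has velocity zero.

All the faces $bx_ix_{i+1}$ and $cy_iy_{i+1}$ are nondegenerate, and $x_r=y_1$. Zero velocity therefore propagates to all of $W$. By induction the motion vanishes everywhere. ∎

### 5.3. Colouring the hypergraph

**Lemma 6.** *Suppose a hypergraph satisfying Lemma 5(1) has $m$ vertices and at most $dm$ hyperedges, where $d\ge2$. Then it has an independent set of size $\Omega(m\sqrt{(\log d)/d})$.*

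*Proof.* Call a four-element set *bad* if it is a hyperedge or the union of two hyperedges of size three. Each triple shares a pair with at most three others, so there are at most $3dm/2$ bad sets.

Keep each vertex independently with probability $\rho=(6d)^{-1/3}$. Let $v$, $b$ and $t$ count the surviving vertices, bad sets and triples. Then
$$\mathbb E\left[v-b-\frac{t}{4\rho^2d}\right]\ge\rho m-\frac{\rho m}4-\frac{\rho m}4=\frac{\rho m}2.$$
Take an outcome attaining this bound, and delete one vertex from each surviving bad set. What remains is a linear triple system on at least $\rho m/2+t/(4\rho^2d)$ vertices. Its average degree is at most $\Delta=12\rho^2d$, and $\Delta\ge2d^{1/3}$. By [DLR] it has an independent set of size
$$\Omega\left(\rho m\sqrt{\frac{\log d}{\rho^2d}}\right)=\Omega\left(m\sqrt{\frac{\log d}{d}}\right).\qquad∎$$

We now colour the hypergraph $\mathcal H$ of Lemma 5 with no monochromatic hyperedge.

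A set of $m>g$ vertices contains at most $4m$ hyperedges, so one of its vertices lies in at most $16$ of them. Remove such vertices until at most $g$ remain. The removed vertices can be coloured at the end, in reverse order, provided at least $17$ colours are available.

From the remaining vertices, repeatedly remove a largest independent set and give it a new colour. Suppose the current number $m\le g$ of vertices satisfies $2^{j-1}<m\le2^j$, with $j\ge1$. They contain at most $\min(m^2,4g)\le d_jm$ hyperedges, where
$$d_j=\min(2^j,8g/2^j)\ge2.$$
By Lemma 6, we use $O(\sqrt{d_j/\log d_j})$ colours while $m$ is in this range. A last single vertex needs at most one more colour.

The numbers $d_j$ form an increasing geometric progression followed by a decreasing one, and none exceeds $\sqrt{8g}$. The total number of colours is therefore
$$O\Bigl(1+\sum_j\sqrt{d_j/\log d_j}\Bigr)=O\bigl(g^{1/4}/\sqrt{\log g}\bigr).$$

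Take the product of this colouring with a proper $9$-colouring of $J$. Map the resulting colours injectively to any set of points with no three collinear. By Lemma 5(3), the placement is infinitesimally rigid. This completes the proof of Theorem D. ∎

## References

[AN] K. Adiprasito, E. Nevo, *Rigidity with few locations*, Israel J. Math. 240 (2020), 711–723.

[C+] K. Clinch, S. Dewar, N. Fuladi, M. Gorsky, T. Huynh, E. Kastis, A. Nakamoto, A. Nixon, B. Servatius, *Triangulated spheres with holes in triangulated surfaces*, arXiv:2410.04450.

[DLR] R. Duke, H. Lefmann, V. Rödl, *On uncrowded hypergraphs*, Random Structures Algorithms 6 (1995), 209–212.

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GPY] L. Guth, H. Parlier, R. Young, *Pants decompositions of random surfaces*, Geom. Funct. Anal. 21 (2011), 1069–1090.

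[JR] M. Jungerman, G. Ringel, *Minimal triangulations on orientable surfaces*, Acta Math. 145 (1980), 121–154.

[Ka] V. E. Kaszanitzky, *Rigid planar subgraphs in the triangulations of the double torus*, 2023; result as reported in [C+].

[Ki] Cs. Király, *Rigid realizations of graphs with few locations in the plane*, European J. Combin. 94 (2021).

[LM] F. H. Lutz, J. M. Møller, *Chromatic numbers of simplicial manifolds*, arXiv:1503.08251.

[LT] R. J. Lipton, R. E. Tarjan, *Applications of a planar separator theorem*, SIAM J. Comput. 9 (1980), 615–627.

[MPX] G. L. Miller, R. Peng, S. C. Xu, *Parallel graph decompositions using random shifts*, Proc. SPAA 2013.

[NT] E. Nevo, S. Tarabykin, *Vertex spanning planar Laman graphs in triangulated surfaces*, Discrete Comput. Geom. 72 (2024), 912–927; arXiv:2205.00558.

[PR] K. T. Phelps, V. Rödl, *Steiner triple systems with minimum independence number*, Ars Combin. 21 (1986), 167–172.

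[Ri] G. Ringel, *Wie man die geschlossenen nichtorientierbaren Flächen in möglichst wenig Dreiecke zerlegen kann*, Math. Ann. 130 (1955), 317–326.

[Sc] A. Schrijver, *Disjoint circuits of prescribed homotopies in a graph on a compact surface*, J. Combin. Theory Ser. B 51 (1991), 127–159.

[Th] C. Thomassen, *Five-coloring maps on surfaces*, J. Combin. Theory Ser. B 59 (1993), 89–105.

[Yu] X. Yu, *Disjoint paths, planarizing cycles, and spanning walks*, Trans. Amer. Math. Soc. 349 (1997), 1333–1358.
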